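\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Stronger constraints on the absolute Majorana neutrino mass\\
from a Coulomb-corrected double beta decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We tighten the laboratory limits on Majorana neutrino masses. The
neutrinoless double beta decay rate used for current limits keeps only
the $s$ wave of each electron, although the Coulomb field raises the
electron energy inside a xenon nucleus to 15--21~MeV. We derive the
amplitude with the full $j=1/2$ waves and reduce the leading missing
terms to a factor multiplying the existing nuclear matrix elements.
For $^{136}$Xe we find $1.08\pm0.03$, with an estimated theoretical
error, so the rate increases by about 16\%. The KamLAND-Zen limit on
the effective Majorana mass then moves from 28--122~meV to
26--113~meV. With JUNO and KATRIN data, the limit on the lightest mass
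moves from 84--353~meV to 74--261~meV at 90\% CL, for arbitrary CP
phases. We also bound the other mass and flavour eigenstates and
determine which of the flavour-mass relations proposed by Huang and Ma
hold in general.
\end{abstract}

\maketitle

\section{Introduction}

Oscillation experiments now measure both neutrino mass splittings to
about one percent~\cite{JUNO}. They leave open the mass of the lightest
state, and whether neutrinos are their own antiparticles.

Both questions are probed by neutrinoless double beta
($0\nu\beta\beta$) decay,
\begin{equation}
(A,Z-2)\to(A,Z)+2e^- .
\end{equation}
For light-neutrino exchange its amplitude is proportional to
$m_{\beta\beta}=|\sum_jU_{ej}^2m_j|$. In 2014 Huang and Ma~\cite{HM}
obtained $m_{\beta\beta}<115$--339~meV from xenon data, the range
reflecting the experiment and the nuclear matrix element (NME) used.
Setting the Majorana phases to zero, they bounded the mass and flavour
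eigenstates and proposed several relations among them. Later limits
are collected in Table~\ref{tab:old}. The most sensitive experiment,
KamLAND-Zen, finds $T_{1/2}>3.8\times10^{26}$~yr and bounds the
lightest mass by 84--353~meV for arbitrary phases~\cite{KZ}. Tritium
decay gives $m_\beta<450$~meV~\cite{KATRIN}, where
$m_\beta^2=\sum_j|U_{ej}|^2m_j^2$.

Half-lives are converted into masses with $s_{1/2}$ electron waves
evaluated at the nuclear surface~\cite{KI}. The $p_{1/2}$ waves and
nucleon recoil have long been included for right-handed
currents~\cite{DKT,Stefanik}, and $p_{1/2}$--$p_{1/2}$ and
finite-wavelength terms appear in the general formulas of
Refs.~\cite{DKT,Ali}. We also recall conference reports by
\v{S}imkovic and collaborators in which $p_{1/2}$ and recoil terms
enter the mass mechanism as additional NMEs. We have not been able to
consult those reports, and claim no priority for the existence of such
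terms. Our contribution is to reduce the leading ones to the known
NMEs, so that their sign and size follow without a new many-body
calculation, and to obtain the resulting limits.

In Sec.~II we derive the corrected rate and the limit on
$m_{\beta\beta}$. In Sec.~III we add oscillation and tritium data and
constrain the mass and flavour eigenstates. Section~IV summarizes the
results and their limitations.

\begin{table}[b]
\caption{Earlier upper limits on $m_{\beta\beta}$. The rows use
different NME sets and statistical methods, so their ranges are not
directly comparable.}
\label{tab:old}
\begin{ruledtabular}
\begin{tabular}{llc}
analysis & NMEs & limit [meV]\\ \hline
Huang, Ma~\cite{HM} & phenomenological & 115--339\\
KamLAND-Zen~\cite{KZ} & phenomenological & 28--122\\
 & ab initio & 71--125\\
global~\cite{Bari} & with covariances & 86 ($2\sigma$)\\
global~\cite{Shickele} & phenomenological & 30--76\\
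 & ab initio & 77--132\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Effective Majorana mass}

We write the half-life as
\begin{equation}
T_{1/2}^{-1}=\eta^2\,G_{01}\,g_A^4\,|\mathcal M|^2\,
\frac{m_{\beta\beta}^2}{m_e^2},
\label{rate}
\end{equation}
where $G_{01}$ is the phase space factor of Ref.~\cite{KI} and
$\mathcal M$ is the conventional NME. The usual formula has $\eta=1$.
We calculate $\eta$ with light-neutrino exchange, closure and one-body
currents. The Coulomb field is that of a uniform sphere of charge $Z$
and radius $R=1.2A^{1/3}$~fm. Radiative corrections not enhanced by
$Z$ are omitted, as in the usual formula.

\textbf{\emph{Electron waves}} --- In a $0^+\to0^+$ transition the
electrons have equal $j$. Waves with $j\ge3/2$ are suppressed by a
factor of order $(\bar ER)^2\simeq0.003$, where
$\bar E=Q_{\beta\beta}/2+m_e$. The left-handed part of a $j=1/2$ wave
is
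\begin{equation}
\psi(\bm x)=[G(x)-i\bm\sigma\cdot\bm F(\bm x)]\chi,
\qquad \bm F=F(x)\hat{\bm x}.
\end{equation}
Here $G$ is the $s_{1/2}$ part and $F$ the $p_{1/2}$ part. We set
$G(0)=1$ and absorb the normalization in the constant spinor $\chi$.
The radial equations are
\begin{gather}
G'=-WF,\qquad F'+\frac{2F}{x}=WG,\label{dirac}\\
W(x)=\bar E+\frac{\alpha Z}{2R}\Big(3-\frac{x^2}{R^2}\Big)
\quad(x\le R).
\end{gather}
In the exact Dirac equations $\bar E$ is replaced by $E_i\pm m_e$. The
differences $E_i-\bar E$ cancel between the electrons at first order.
The mass changes $F$ by $m_e/W\simeq3\%$, and hence $\eta$ by at most
about 0.003. We neglect both effects.

Put $G=\sqrt n\cos\theta$ and $F=\sqrt n\sin\theta$.
Equation~(\ref{dirac}) becomes
\begin{equation}
n'=-\frac{4F^2}{x},\qquad \theta'+\frac{\sin2\theta}{x}=W.
\label{polar}
\end{equation}
Thus $n=G^2+F^2$ decreases outwards, and
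\begin{equation}
n(x)\ge n(R)>G(R)^2\qquad(x\le R).
\label{mono}
\end{equation}

For numerical values write $WR=p_0-p_1(x/R)^2$,
$G=\sum_k a_k(x/R)^{2k}$ and $F=\sum_k b_k(x/R)^{2k+1}$. Then $a_0=1$,
$a_{-1}=b_{-1}=0$ and
\begin{equation}
b_k=\frac{p_0a_k-p_1a_{k-1}}{2k+3},\quad
a_{k+1}=-\frac{p_0b_k-p_1b_{k-1}}{2k+2}.
\label{series}
\end{equation}
For the decay of $^{136}$Xe, $Z=56$, $R=6.17$~fm and
$\bar E=1.74$~MeV. The coefficients are
\begin{align*}
a_k&=1,\ -0.0742,\ 0.0198,\ -0.0022,\ 0.0002,\dots\\
b_k&=0.2225,\ -0.0508,\ 0.0041,\ -0.0006,\dots
\end{align*}
so that $G(R)=0.9436$ and $F(R)=0.1752$.

\textbf{\emph{Amplitude}} --- Let the weak vertices be at $\bm x$ and
$\bm y$, with $\bm r=\bm x-\bm y$ and $\bm X=(\bm x+\bm y)/2$. The
neutrino potential $H(r)$ has Fourier transform $h(q)=1/[q(q+\mu)]$,
where $\mu\simeq10$~MeV is the closure energy. The mass term of the
propagator contracts the nuclear currents with
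$\bar e_L\gamma^\mu\gamma^\nu e_L^c$~\cite{DKT}. In two-component form
the amplitude is proportional to
$m_{\beta\beta}\,\chi_1^\dagger\mathcal N\,i\sigma_y\chi_2^*$, with
\begin{align}
\mathcal N=\int_{\bm x,\bm y}H\,\langle f|
&(G_x+i\bm\sigma\cdot\bm F_x)(J^0_x+\bm\sigma\cdot\bm J_x)\nonumber\\
\times&(J^0_y-\bm\sigma\cdot\bm J_y)(G_y-i\bm\sigma\cdot\bm F_y)
|i\rangle .
\end{align}
Both nuclei have spin zero. The $2\times2$ matrix $\mathcal N$ is
therefore a multiple of the identity, with coefficient
$\frac12{\rm tr}\,\mathcal N$. Under the trace the electron factors
combine into
\begin{gather}
(G_y-i\bm\sigma\cdot\bm F_y)(G_x+i\bm\sigma\cdot\bm F_x)
=S+i\bm\sigma\cdot\bm K,\nonumber\\
S=G_xG_y+\bm F_x\cdot\bm F_y,\nonumber\\
\bm K=G_y\bm F_x-G_x\bm F_y+\bm F_y\times\bm F_x .
\end{gather}
The determinant gives $S^2+\bm K^2=n_xn_y$, and the trace gives
\begin{align}
\mathcal N=\int_{\bm x,\bm y}H\,\langle f|\,
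&S\,(J_x^0J_y^0-\bm J_x\cdot\bm J_y)\nonumber\\
&+\bm K\cdot(\bm J_x\times\bm J_y)\nonumber\\
&+i\bm K\cdot(\bm J_xJ_y^0-J_x^0\bm J_y)\,|i\rangle .
\label{master}
\end{align}
No expansion in $\alpha Z$ has been made. The usual rate follows from
the replacements $S\to G(R)^2$ and $\bm K\to0$.

Calculated NMEs are concentrated near $r\simeq1$~fm, with little net
contribution beyond 3~fm in the shell model~\cite{Men09}. We therefore
expand in $r$:
\begin{align}
S&=\tfrac12(n_x+n_y)+O(r^2),\label{Sexp}\\
\frac{\bm K}{n}&=\theta'\bm r_\parallel
+\frac{\sin2\theta}{2X}\bm r_\perp
+\frac{\sin^2\theta}{X}\hat{\bm X}\times\bm r+O(r^3).\label{Kexp}
\end{align}
In Eq.~(\ref{Kexp}) the functions are evaluated at $X$, and
$\parallel,\perp$ refer to $\hat{\bm X}$. Two corrections follow.
First, the usual operator is weighted by $n$, which by
Eq.~(\ref{mono}) exceeds $G(R)^2$ throughout the nucleus. Second, by
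Eq.~(\ref{polar}) the linear map in Eq.~(\ref{Kexp}) has trace exactly
$W$. Its isotropic part is thus
\begin{equation}
\bm K=\tfrac13\,nW\bm r .
\label{Kiso}
\end{equation}

\textbf{\emph{Weak magnetism}} --- Write $\bm J=\bm V-\bm A$ with the
standard nucleon currents~\cite{SPVF}. The usual operator for a pair
with spins $\bm\sigma_1,\bm\sigma_2$ has the momentum-space kernel
\begin{equation}
O_0=h\Big[g_V^2-\Big(g_A^2+\frac{g_M^2q^2}{4m_N^2}\Big)\Sigma_T
-\frac{g_A^2m_\pi^4\,\Sigma_L}{(q^2+m_\pi^2)^2}\Big],
\end{equation}
where $\Sigma_L=(\bm\sigma_1\cdot\hat{\bm q})
(\bm\sigma_2\cdot\hat{\bm q})$ and
$\Sigma_T=\bm\sigma_1\cdot\bm\sigma_2-\Sigma_L$. At $q=0$ the couplings
are $g_V=1$, $g_A=1.27$ and $g_M=4.706$.

With Eq.~(\ref{Kiso}), the parity-even part of the second line of
Eq.~(\ref{master}) is
\begin{equation}
-\tfrac13nWH\,\bm r\cdot(\bm V_x\times\bm A_y+\bm A_x\times\bm V_y).
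\label{VA}
\end{equation}
Insert the magnetization current
$\bm V_x=(g_M/2m_N)\nabla\times[\bm\sigma_1\delta(\bm x-\bm x_1)]$ and
integrate by parts:
\begin{equation}
\int_{\bm x}H\,\bm r\cdot(\bm V_x\times\bm A_y)
=\frac{g_M}{2m_N}\,\bm\sigma_1\cdot\nabla\times(\bm A_y\times\bm rH).
\label{parts}
\end{equation}
In momentum space $\nabla\to i\bm q$ and $\bm rH\to i\hat{\bm q}h'$.
The curl becomes $-qh'\,\hat{\bm q}\times(\bm A_y\times\hat{\bm q})$.
This removes the longitudinal pion-pole part of $\bm A_y$ and leaves
the transverse part of $g_A\bm\sigma_2$. The two terms of
Eq.~(\ref{VA}) contribute equally, and $-qh'=h(2q+\mu)/(q+\mu)$. The
kernel is therefore $n(O_0+O_M)$, with
\begin{equation}
O_M=-\frac{W}{3m_N}\,g_Mg_A\,\frac{2q+\mu}{q+\mu}\,h\,\Sigma_T .
\label{OM}
\end{equation}
This term is linear in $\alpha Z$. It has the same sign and spin
structure as the largest term of $O_0$.

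Both signs can be checked independently. For constant $W$ the waves
are spherical Bessel functions. Then $S$ equals the angular average of
$(1-\hat{\bm k}_1\cdot\hat{\bm k}_2)
e^{-i\bm k_1\cdot\bm x-i\bm k_2\cdot\bm y}$ at $|\bm k_i|=W$, which
contains the known angular correlation of the mass mechanism. For
constant $H$, Eq.~(\ref{parts}) gives a relative correction
$g_MW/(3g_Am_N)$ per vertex. This is the electron-energy part of the
weak magnetism correction to a Gamow--Teller $\beta^-$
amplitude~\cite{Holstein}.

Spin-singlet pairs dominate at short distance, and for them
$\Sigma_T=-2$ and $\Sigma_L=-1$. With all couplings now taken at $q=0$,
\begin{gather}
\frac{O_M}{O_0}=\frac{g_MW}{3g_Am_N}\,u(q),\\
u(q)=\frac{2d\,(2q+\mu)/(q+\mu)}
{2+\dfrac{d^2}{g_A^2}\Big(1+\dfrac{g_M^2q^2}{2m_N^2}\Big)
+\dfrac{m_\pi^4}{(q^2+m_\pi^2)^2}} .
\end{gather}
Here $d=(1+q^2/\Lambda_A^2)^2/(1+q^2/\Lambda_V^2)^2$ is the ratio of
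the form factors, with $\Lambda_V=850$~MeV and $\Lambda_A=1086$~MeV. At
$q=25$, 50, 100, 200, 300 and 400~MeV,
\begin{equation}
u=0.96,\ 1.07,\ 1.21,\ 1.27,\ 1.15,\ 1.00 .
\end{equation}
The two operators are thus nearly proportional over the momenta that
matter~\cite{Men18}, and we replace $u(q)$ by a constant $\bar u$.

Without the singlet restriction, the corresponding ratio is zero for
the Fermi part and 1.2--1.6 for the Gamow--Teller part. For the small
tensor part it is 1.2--3.1 at $q=100$--400~MeV. The smallest xenon NME
used in Ref.~\cite{KZ} has $\mathcal M_{GT}=1.06$, $\mathcal M_T=-0.17$
and $\mathcal M=1.11$~\cite{Fang}. These ratios then correspond to
$\bar u=0.7$--1.3. We adopt $\bar u=1.1\pm0.4$.

\textbf{\emph{Decay radius}} --- Inside the nucleus $W$ is linear in
$x^2$, and $n$ is nearly so. Their averages are fixed by one moment,
\begin{equation}
\rho^2=\frac{\langle f|\tfrac12(x^2+y^2)\,O_0|i\rangle}
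{\langle f|O_0|i\rangle},
\end{equation}
and we arrive at
\begin{equation}
\boxed{\ \eta\simeq\frac{G(\rho)^2+F(\rho)^2}{G(R)^2}
\Big[1+\bar u\,\frac{g_MW(\rho)}{3g_Am_N}\Big].\ }
\label{eta}
\end{equation}
The usual formula places the decay at $\rho=R$. Even with that choice,
Eq.~(\ref{eta}) gives $\eta=1.057$ for xenon.

We evaluate $\rho$ exactly in two oscillator models of the xenon
valence shell. Take a potential homogeneous of degree $-\lambda$ in
$r$. The cases $\lambda=1$ and $\lambda=3$ are the long-range and
contact extremes. The oscillator length is given by
$b^2\simeq5.3~{\rm fm}^2=0.139R^2$.

(i) For the nodeless orbitals $0g_{7/2}$ and $0h_{11/2}$, the product
of the four wave functions is $e^{-(x^2+y^2)/b^2}$ times a homogeneous
polynomial of degree $L=\sum\ell$, with $16\le L\le20$. The integral
over the six-dimensional radius factorizes and gives
\begin{equation}
\rho^2=\tfrac14(L+6-\lambda)\,b^2=(4.75\text{--}6.25)\,b^2 .
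\end{equation}
This is independent of the angular momentum of the pair.

(ii) To include orbitals with nodes, take the singlet pair
$\Phi_N=\sum\phi(\bm x)\phi^*(\bm y)$, summed over the full shell $N$.
Mehler's formula reads, for $b=1$,
\begin{equation}
\sum_Nt^N\Phi_N=\frac{\exp\big[-\frac{1-t}{1+t}X^2
-\frac{1+t}{1-t}\frac{r^2}{4}\big]}{[\pi(1-t^2)]^{3/2}} .
\end{equation}
Gaussian integration shows that the matrix elements are generated, up
to a constant, by
\begin{equation}
[(1-s)(1-t)]^{-\lambda/2}(1-st)^{\lambda/2-3}.
\end{equation}
Inserting $(x^2+y^2)/2=X^2+r^2/4$ multiplies this by
\begin{equation}
\frac{3(1+s)(1+t)+(3-\lambda)(1-s)(1-t)}{4(1-st)} .
\label{insert}
\end{equation}
The coefficients of $s^4t^4$ give $\rho^2/b^2=61.58/11.60=5.31$ for
$\lambda=1$ and $122.06/27.21=4.49$ for $\lambda=3$.

All these cases lie within $\rho^2/R^2=0.75\pm0.13$. To allow for
configuration mixing and realistic radial functions we use
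$\rho^2/R^2=0.75\pm0.25$. This corresponds to $\eta=1.057$--1.102 for
xenon. Central values for four isotopes are given in
Table~\ref{tab:eta}.

\begin{table}[t]
\caption{The factor $\eta$ from Eqs.~(\ref{series}) and (\ref{eta}),
for $\rho^2=0.75R^2$ and $\bar u=1.1$. $W$ is in MeV.}
\label{tab:eta}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 & $p_0$ & $p_1$ & $G(R)^2$ & $n(R)$ & $n(\rho)$ & $W(\rho)$ & $\eta$\\
\hline
$^{76}$Ge  &0.412&0.124&0.957&0.969&0.976&12.4&1.038\\
$^{100}$Mo &0.539&0.161&0.927&0.948&0.959&14.8&1.056\\
$^{130}$Te &0.646&0.197&0.897&0.926&0.941&16.2&1.074\\
$^{136}$Xe &0.667&0.204&0.890&0.921&0.937&16.4&1.078\\
\end{tabular}
\end{ruledtabular}
\end{table}

Four kinds of terms were dropped between Eqs.~(\ref{master}) and
(\ref{eta}). We estimate their sizes for xenon as follows.
\begin{enumerate}
\item The $O(r^2)$ term of $S$ is about $-W^2r^2/18$ in relative size.
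Model (ii) with $\lambda=1$ has an unsuppressed long-distance tail, and
the second term of Eq.~(\ref{insert}) gives
$\langle r^2\rangle=25~{\rm fm}^2$. Even there the effect is only 1\%.
\item At $X=\rho$ the first two coefficients of Eq.~(\ref{Kexp}) are
$0.134/R$ and $0.190/R$, against $W/3=0.171/R$. This anisotropy, like
the gradient of $nW$, affects the magnetic term by up to about a
quarter, or 0.6\% of the amplitude.
\item The last term of Eq.~(\ref{Kexp}) has size $0.005\,r/{\rm fm}$.
Its leading operator, $\bm\sigma_1\times\bm\sigma_2$, vanishes between
singlets. We assign 1\%.
\item The convection current and the axial charge enter at the same
order as Eq.~(\ref{OM}), but without the large coupling $g_M$. We
assign 1\%.
\end{enumerate}
Adding these in quadrature to the errors from $\rho$ (0.023) and
$\bar u$ (0.009) gives
\begin{equation}
\eta(^{136}{\rm Xe})=1.08\pm0.03 .
\end{equation}
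The error is a theoretical estimate, not a rigorous bound.

By Eq.~(\ref{rate}), each xenon limit is divided by $\eta$. For the
NMEs $\mathcal M=4.77$ (density functional), 3.25 (interacting boson),
2.28 (shell model) and 1.11 (QRPA), Ref.~\cite{KZ} gives 28.4, 41.7,
59.4 and 122~meV. These become 26.3, 38.7, 55.1 and 113~meV. The first
and last are the extremes of that reference, so
\begin{equation}
m_{\beta\beta}<\bar m=(26\text{--}113)~{\rm meV}\quad(90\%~{\rm CL}).
\label{mbb}
\end{equation}
Ab initio NMEs include a contact operator, to which Eq.~(\ref{OM})
does not apply. Using only the first factor of Eq.~(\ref{eta}), which
is 1.053, changes their range 71--125~meV to 67--119~meV.

The correction also applies to global analyses. Since xenon is the most
sensitive isotope in them, we expect a similar shift, for example from
30--76~meV~\cite{Shickele} to about 28--71~meV. We have not repeated
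those fits.

\section{Constraints on mass and flavour eigenstates}

We use the JUNO values~\cite{JUNO}
$\sin^2\theta_{12}=0.3036\pm0.0064$ and
$\Delta m^2_{21}=73.88~{\rm meV}^2$. For the normal (NH) and inverted
(IH) hierarchies, $\Delta m^2_{31}=2509$ and $-2482~{\rm meV}^2$. We
take $\sin^2\theta_{13}=0.0223$~\cite{Bari} and define
\begin{align}
\kappa&=2|U_{e1}|^2-1=0.3617\pm0.0125,\\
D&=|U_{e2}|^2\Delta m^2_{21}+|U_{e3}|^2\Delta m^2_{31}
=m_\beta^2-m_1^2 .
\end{align}
Numerically $D=77.9~{\rm meV}^2$ (NH) or $-33.4~{\rm meV}^2$ (IH).

The familiar triangle inequality~\cite{Vissani}, together with
$m_j\le m_1+\Delta m^2_{j1}/2m_1$, gives for all phases
\begin{align}
m_{\beta\beta}&\ge|U_{e1}|^2m_1-|U_{e2}|^2m_2-|U_{e3}|^2m_3\nonumber\\
&\ge\kappa m_1-\frac{D}{2m_1}.
\label{tri}
\end{align}
If the last expression is nonnegative, squaring it gives
$m_{\beta\beta}^2\ge\kappa^2m_1^2-\kappa D$. Otherwise, and also for
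$m_1=0$, one has $\kappa^2m_1^2-\kappa D<0$ and the same inequality is
trivial. Hence
\begin{equation}
m_{\beta\beta}^2\ge\kappa^2(m_\beta^2-y_0),\qquad
y_0=\frac{1+\kappa}{\kappa}\max(D,0),
\label{lin}
\end{equation}
with $y_0=293~{\rm meV}^2$ for NH. At the masses considered here,
suitable Majorana phases saturate the first line of Eq.~(\ref{tri})
for every Dirac phase $\delta$. The eigenvalue limits are therefore
independent of $\delta$. Their period $\pi$ in Ref.~\cite{HM} comes
from fixing the Majorana phases.

Equation~(\ref{lin}) is linear in the two measured quantities, the
$0\nu\beta\beta$ rate and $m_\beta^2$. The experiments can thus be
combined in closed form. We use quadratic likelihoods, as is
customary~\cite{LM,Bari}.

KamLAND-Zen reports a median sensitivity of $2.4\times10^{26}$~yr and
an observed limit of $3.8\times10^{26}$~yr. With
$\xi=m_{\beta\beta}^2/\bar m^2$, the sensitivity fixes the curvature
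$2.706\,(2.4/3.8)^2=1.079$. The condition $\Delta\chi^2=2.706$ at
$\xi=1$ then gives
\begin{equation}
\Delta\chi^2_{\rm Xe}=1.079\,\xi^2+1.627\,\xi .
\end{equation}
This describes a downward fluctuation of $0.78\sigma$. It predicts a
22\% probability of a stronger limit than the observed one, in
agreement with the reported 20\%~\cite{KZ}.

KATRIN finds $m_\beta^2=-0.14^{+0.13}_{-0.15}~{\rm eV}^2$
\cite{KATRIN}. Taking the larger error, with masses in eV,
\begin{equation}
\Delta\chi^2_{\rm T}=\frac{(m_\beta^2+0.14)^2-0.14^2}{0.15^2}.
\end{equation}
The sum of the two functions has a physical minimum of essentially
zero, which we use as the reference for both hierarchies.

Let $v=m_\beta^2-y_0$ and $Y=\bar m^2/\kappa^2$. For $v\ge0$,
Eq.~(\ref{lin}) gives $\xi\ge v/Y$, and also $m_\beta^2\ge v$. Both
functions are increasing, so their sum is at least $c_2v^2+c_1v$, with
\begin{equation}
c_2=\frac{1.079}{Y^2}+44.44,\qquad c_1=\frac{1.627}{Y}+12.44 .
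\end{equation}
Every point with $\Delta\chi^2\le2.706$ therefore satisfies
\begin{equation}
m_\beta^2\le y_0+\frac{\sqrt{c_1^2+10.824\,c_2}-c_1}{2c_2}.
\label{joint}
\end{equation}
The eigenvalues follow from $m_j^2=m_\beta^2-D+\Delta m^2_{j1}$ and
are listed in Table~\ref{tab:mass}. For either hierarchy and arbitrary
phases,
\begin{align}
m_{\rm lightest}&<(74\text{--}261)~{\rm meV},\label{light}\\
\textstyle\sum_jm_j&<(0.24\text{--}0.79)~{\rm eV}.
\end{align}

The errors of $\kappa$ and $\eta$ amount to 9\% in $\xi$. Profiling
them as Gaussian nuisance parameters lowers $\Delta\chi^2$ by about
$(0.09\,\xi\,\partial_\xi\Delta\chi^2_{\rm Xe})^2/4\le0.03$. This
raises the limit on $m_\beta$ by less than 1\%.

The gain over the published 84--353~meV has three sources. The JUNO
parameters alone give 80--338~meV. The Coulomb correction lowers this
to 74--313~meV, and KATRIN lowers it to Eq.~(\ref{light}). With
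$\eta=1$ the joint limit is 80--274~meV, so an improvement remains
without any of the nuclear estimates of Sec.~II. If instead the KATRIN
best fit is moved to zero, the upper end of Eq.~(\ref{light}) becomes
298~meV.

\begin{table}[t]
\caption{Upper limits in meV at 90\% CL from Eq.~(\ref{joint}), for
arbitrary Dirac and Majorana phases.}
\label{tab:mass}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 & $\mathcal M$ & $m_1$ & $m_2$ & $m_3$ & $m_{\nu_e}$ &
$m_{\nu_\mu},m_{\nu_\tau}$ & $\sum m_j$\\ \hline
NH & 4.77 & 74 & 74 & 89 & 74 & 83 & 237\\
   & 3.25 &106 &106 &117 &106 &113 & 329\\
   & 2.28 &147 &147 &155 &147 &152 & 450\\
   & 1.11 &261 &261 &266 &261 &264 & 789\\ \hline
IH & 4.77 & 72 & 73 & 53 & 72 & 65 & 198\\
   & 3.25 &105 &105 & 93 &105 &100 & 303\\
   & 2.28 &146 &147 &138 &146 &143 & 431\\
   & 1.11 &261 &261 &256 &261 &259 & 778\\
\end{tabular}
\end{ruledtabular}
\end{table}

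\textbf{\emph{Flavour eigenstates}} --- Following Ref.~\cite{HM},
define $m_{\nu_l}=\sum_j|U_{lj}|^2m_j$. The Cauchy--Schwarz inequality
gives $m_{\nu_e}\le m_\beta$. For the other flavours,
$m_{\nu_l}\le m_2+|U_{l3}|^2(m_3-m_2)$, and the $3\sigma$ ranges of
Ref.~\cite{Bari} give $|U_{l3}|^2\simeq0.41$--0.57. This yields the
remaining entries of Table~\ref{tab:mass}.

To compare the flavours, let
\begin{equation}
\zeta=\frac{m_2-m_1}{m_3-m_1}
=\frac{\Delta m^2_{21}}{\Delta m^2_{31}}\,\frac{m_3+m_1}{m_2+m_1}.
\end{equation}
For NH the last fraction is at most
$m_3/m_2\le(\Delta m^2_{31}/\Delta m^2_{21})^{1/2}$, and for IH it is
below one. Thus $|\zeta|<0.18$ at every mass scale. With
$s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, unitarity and
the standard parametrization give the exact relations
\begin{align}
\frac{m_{\nu_l}-m_{\nu_e}}{m_3-m_1}
={}&|U_{l3}|^2-|U_{e3}|^2\nonumber\\
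&+\zeta\,(|U_{l2}|^2-|U_{e2}|^2),\label{le}\\
\frac{m_{\nu_\tau}-m_{\nu_\mu}}{m_3-m_1}
={}&[c_{13}^2-\zeta(c_{12}^2-s_{12}^2s_{13}^2)]\cos2\theta_{23}
\nonumber\\
&+\zeta s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta .\label{tm}
\end{align}
They have three consequences for the relations of Ref.~\cite{HM}.
\begin{enumerate}
\item For $l=\mu,\tau$ the right side of Eq.~(\ref{le}) exceeds
$0.40-0.03-0.18>0$. Hence $\nu_e$ is the lightest flavour for NH and
the heaviest for IH, at every mass scale and for all phases.
\item At the adopted $\theta_{12}$ and $\theta_{13}$, the bracket in
Eq.~(\ref{tm}) exceeds 0.85 and the last term is below 0.025 in
modulus. For $|\cos2\theta_{23}|>0.03$, the difference
$m_{\nu_\tau}-m_{\nu_\mu}$ therefore has the sign of
$\Delta m^2_{31}\cos2\theta_{23}$. The proposed $\mu$--$\tau$ order
then holds in the first octant and is reversed in the second.
\item The proposed sign reversal of $m_{\nu_\tau}-m_{\nu_\mu}$ between
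the hierarchies fails near maximal mixing. At $\theta_{23}=45^\circ$
the difference is $(m_2-m_1)s_{13}\sin2\theta_{12}\cos\delta$, which
has the same sign for NH and IH.
\end{enumerate}

\section{Conclusion}

Keeping the full $j=1/2$ electron waves adds two constructive terms to
the $0\nu\beta\beta$ amplitude. One replaces the surface value of $G^2$
by the local value of $G^2+F^2$. The other is weak magnetism enhanced
by the Coulomb potential. Together they raise the predicted rate by
about 8\% in $^{76}$Ge and 16\% in $^{136}$Xe. For the NMEs used by
KamLAND-Zen this gives $m_{\beta\beta}<26$--113~meV. With JUNO and
KATRIN it gives $m_{\rm lightest}<74$--261~meV for arbitrary phases,
which is 12--26\% below the published limit.

The correction is much smaller than the spread among NME calculations
and does not reduce that spread. Its value rests on a short-distance
expansion and on oscillator estimates of the decay radius. It can be
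tested by evaluating Eq.~(\ref{master}) with many-body wave functions.
The joint limits use Gaussian likelihoods and the asymptotic
$\Delta\chi^2$ threshold. They include no $0\nu\beta\beta$ isotope
other than xenon, and adding others could move the weakest limit in
either direction. They also remain weaker than the cosmological bound
$\sum m_j<0.064$~eV at 95\% CL~\cite{DESI}, which assumes the
$\Lambda$CDM model.

\begin{thebibliography}{99}

\bibitem{JUNO} T.~Adam {\it et al.} [JUNO Collaboration],
arXiv:2609.37895.

\bibitem{HM} Y.~Huang and B.-Q.~Ma, arXiv:1407.4357.

\bibitem{KZ} S.~Abe {\it et al.} [KamLAND-Zen Collaboration],
arXiv:2406.11438 (version of March 2026).

\bibitem{KATRIN} M.~Aker {\it et al.} [KATRIN Collaboration],
Science {\bf 388}, 180 (2025) [arXiv:2406.13516].

\bibitem{KI} J.~Kotila and F.~Iachello,
Phys.\ Rev.\ C {\bf 85}, 034316 (2012).

\bibitem{DKT} M.~Doi, T.~Kotani and E.~Takasugi,
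Prog.\ Theor.\ Phys.\ Suppl.\ {\bf 83}, 1 (1985).

\bibitem{Stefanik} D.~\v{S}tef\'anik, R.~Dvornick\'y, F.~\v{S}imkovic
and P.~Vogel, Phys.\ Rev.\ C {\bf 92}, 055502 (2015)
[arXiv:1506.07145].

\bibitem{Ali} A.~Ali, A.~V.~Borisov and D.~V.~Zhuridov,
Phys.\ Rev.\ D {\bf 76}, 093009 (2007) [arXiv:0706.4165].

\bibitem{Bari} F.~Capozzi, W.~Giar\`e, E.~Lisi, A.~Marrone,
A.~Melchiorri and A.~Palazzo, arXiv:2503.07752.

\bibitem{Shickele} T.~Shickele, L.~Jokiniemi, A.~Belley and
J.~D.~Holt, arXiv:2606.09288.

\bibitem{Men09} J.~Men\'endez, A.~Poves, E.~Caurier and F.~Nowacki,
Nucl.\ Phys.\ A {\bf 818}, 139 (2009) [arXiv:0801.3760].

\bibitem{SPVF} F.~\v{S}imkovic, G.~Pantis, J.~D.~Vergados and
A.~Faessler, Phys.\ Rev.\ C {\bf 60}, 055502 (1999) [hep-ph/9905509].

\bibitem{Holstein} B.~R.~Holstein,
Rev.\ Mod.\ Phys.\ {\bf 46}, 789 (1974).

\bibitem{Men18} J.~Men\'endez,
J.\ Phys.\ G {\bf 45}, 014003 (2018) [arXiv:1804.02105].

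\bibitem{Fang} D.-L.~Fang, A.~Faessler and F.~\v{S}imkovic,
Phys.\ Rev.\ C {\bf 97}, 045503 (2018) [arXiv:1803.09195].

\bibitem{Vissani} F.~Vissani, JHEP {\bf 9906}, 022 (1999).

\bibitem{LM} E.~Lisi and A.~Marrone,
Phys.\ Rev.\ D {\bf 106}, 013009 (2022).

\bibitem{DESI} W.~Elbers {\it et al.} [DESI Collaboration],
arXiv:2503.14744.

\end{thebibliography}
\end{document}
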